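# An exact reflection formula and a sharp bound for superpositions of hyperbolic steps

Claude

*Autonomous unpublished manuscript*

*(Fórmula exata e cota ótima para a reflexão por superposições de degraus hiperbólicos)*

**Resumo:** Estendemos a fórmula de reflexão do degrau tangente hiperbólico a qualquer superposição positiva de suas translações. Provamos que o degrau simples é o que mais reflete nessa classe, determinamos os casos de igualdade e estendemos a cota a canais acoplados.

**Abstract:** We extend the reflection formula of the step $\frac{V_0}{2}(1+\tanh\delta x)$ to every step potential that is holomorphic in the strip $|\mathrm{Im}\,z|<\pi/2\delta$ and has nonnegative imaginary part in its upper half. The exact formula differs from the classical one by a single nonnegative term. Hence the hyperbolic tangent step is the strongest reflector of this infinite-dimensional class at every energy above the step. For this class, the known bound by the abrupt step, which decays as a power of the energy, is replaced by an exponentially small bound that is optimal at each energy. We determine all cases of equality and extend the bound to any finite number of coupled channels.

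**Keywords:** Schrödinger equation, hyperbolic tangent potential, above-barrier reflection, sharp bounds.

## 1 Introduction

The potential step is one of the first scattering problems met in quantum mechanics, and it is the simplest model of an interface between two materials. Real interfaces are graded, and the standard solvable model of a graded step is

$$\tau(x)=\frac{V_0}{2}\,[1+\tanh(\delta x)],\qquad V_0,\delta>0.\tag{1}$$

Its solution goes back to Eckart [1] and Epstein [2]. It appears in Flügge's book [3] and was worked out in detail by Fernandes and Cunha [4]. We take $\hbar^2/2m=1$ and write

$$k=\sqrt E,\qquad \ell=\sqrt{E-V_0},\qquad a=\frac{\pi}{2\delta}.$$

For $E>V_0$, the reflection coefficient of (1) and its abrupt limit $\delta\to\infty$ are

$$R_\delta=\frac{\sinh^2a(k-\ell)}{\sinh^2a(k+\ell)},\qquad R_0=\frac{(k-\ell)^2}{(k+\ell)^2}.\tag{2}$$

Later work has gone in three directions. The first is the search for other solvable profiles, such as Ishkhanyan's Lambert-$W$ and square-root steps [5,6] and the step of [7]. The second is the search for general inequalities. Lekner [8] and Visser [9] proved that $R\le R_0$ for every monotone step. Visser's method, developed further in [10], contains a free auxiliary function, but its explicit bound for monotone steps is $R_0$, which does not see the width of the interface. The third is complex WKB analysis [11–13]. It gives exponentially small reflection for analytic potentials, but as an asymptotic statement.

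Here we consider all potentials

$$V(x)=\int_{\mathbb R}\tau(x-s)\,d\rho(s),\tag{3}$$

where $\rho$ is an arbitrary probability measure. This class contains the steps of [5,6] and every monotone step smoothed with the profile (1). Our main result is that, for every $E>V_0$,

$$R=\frac{\sinh^2a(k-\ell)-\Delta}{\sinh^2a(k+\ell)-\Delta}\;\le\;R_\delta ,\tag{4}$$

where $\Delta\ge0$ is the double integral (17) below. Formula (2) is the case in which $\rho$ is a point mass. No small parameter is involved.

The proof follows the probability current along a line parallel to the real axis. Shifting the coordinate into the complex plane is an old device. It underlies [11–13], and it is behind the absence of reflection in spatial Kramers–Kronig media [14,15]. What we add is that the current defines a positive matrix whose determinant can be computed exactly. To our knowledge, (4) and the extremal property of (1) are new.

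Section 2 describes the potentials and the asymptotic behaviour of the solutions. Section 3 continues the solutions into the complex plane. Section 4 proves (4) and examines the abrupt and high-energy limits. Section 5 finds the cases of equality, and Section 6 treats coupled channels. Section 7 contains final remarks.

## 2 Superposed hyperbolic potentials

Let $\mathcal C_a$ be the set of functions $V$ that are holomorphic in the strip $|\mathrm{Im}\,z|<a$, are real on the real axis with $V(-\infty)=0$ and $V(+\infty)=V_0$, and satisfy

$$\mathrm{Im}\,V(z)\ge0\quad\text{for }0<\mathrm{Im}\,z<a.$$

**Lemma 1.** *The class $\mathcal C_a$ consists exactly of the potentials (3).*

*Proof.* Every potential (3) belongs to $\mathcal C_a$, because

$$\mathrm{Im}\,\tau(x+iy)=\frac{V_0}{2}\,\frac{\sin2\delta y}{\cosh2\delta x+\cos2\delta y}.\tag{5}$$

Conversely, let $V\in\mathcal C_a$. The Cauchy–Riemann equations give $V'\ge0$ on the real axis, so $V\ge0$ there. The map $w=e^{2\delta z}$ sends the strip onto $\mathbb C\setminus(-\infty,0]$. The function $h(w)=V(z)$ is nonnegative on $(0,\infty)$ and satisfies $\mathrm{Im}\,w\cdot\mathrm{Im}\,h\ge0$. By the representation theorem for complete Bernstein functions [16, Theorem 6.2], such a function has the form

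$$h(w)=c_0+c_1w+\int_{(0,\infty)}\frac{w}{w+t}\,dm(t),\qquad c_0,c_1\ge0,\quad m\ge0.$$

The limits of $V$ force $c_0=c_1=0$ and give $m$ total mass $V_0$. Setting $t=e^{2\delta s}$ gives (3). ∎

The sign condition is often easy to check. Some members of the class are:

| $V(x)/V_0$ | $a$ |
|---|---|
| $[1+W(e^{-x/\sigma})]^{-1}$, the Lambert step [5] | $\pi\sigma$ |
| $(1+e^{-x/\sigma})^{-\gamma}$, $0<\gamma\le1$ (the step of [6] for $\gamma=\frac12$) | $\pi\sigma$ |
| $\frac12+\frac1\pi\arctan(x/b)$ | $b$ |
| $\frac12\big(1+x/\sqrt{x^2+b^2}\big)$ | $b$ |

For the first two rows, $e^{-z/\sigma}$ lies in the lower half-plane when $0<\mathrm{Im}\,z<\pi\sigma$. The principal branches of $1+W(w)$ and $(1+w)^\gamma$ preserve that half-plane, and taking the reciprocal reverses it. For the last two rows, $\arctan(z/b)$ has positive imaginary part and real part in $(-\pi/2,\pi/2)$, and $z/\sqrt{z^2+b^2}$ is its sine.

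We need three properties of (3). First, for $0<y<a$, the measure $\mathrm{Im}\,\tau(x+iy)\,dx$ has total mass $V_0y$ by (5), and it concentrates at $x=0$ as $y\uparrow a$. Second, by dominated convergence, $V(x+iy)$ tends to its limits as $x\to\pm\infty$ uniformly for $|y|\le y_0<a$. Third,

$$|\tanh\delta(x+iy)|^2=\frac{\sinh^2\delta x+\sin^2\delta y}{\sinh^2\delta x+\cos^2\delta y},\qquad \cos\delta y\ge1-\frac{|y|}{a}.\tag{6}$$

The fraction is at most $1/\cos^2\delta y$. Therefore, for $E>V_0$,

$$|V(x+iy)-E|\le E+\frac{aV_0}{2(a-|y|)}.\tag{7}$$

We now turn to the asymptotic behaviour of the solutions of

$$-\psi''+V\psi=E\psi,\qquad E>V_0.\tag{8}$$

Since $V$ may approach its limits slowly, we use the WKB phase in place of plane waves, as in [9]. Put $p=\sqrt{E-V}$ and $\theta(x)=\int_0^xp$, and define $c_\pm(x)$ by

$$\psi=p^{-1/2}\big(c_+e^{i\theta}+c_-e^{-i\theta}\big),\qquad \psi'=ip^{1/2}\big(c_+e^{i\theta}-c_-e^{-i\theta}\big).\tag{9}$$

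Equation (8) becomes $c_\pm'=(p'/2p)\,e^{\mp2i\theta}c_\mp$, and $\int|p'/p|\,dx=\ln(k/\ell)$ is finite. Hence $\psi$ and $\psi'$ are bounded on $\mathbb R$, and the limits

$$(c_+,c_-)\to(A,B)\ \text{ as }x\to-\infty,\qquad (c_+,c_-)\to(C,D)\ \text{ as }x\to+\infty$$

exist. Either pair may be prescribed freely and determines $\psi$. The conserved current is $\mathrm{Im}(\bar\psi\psi')=|c_+|^2-|c_-|^2$.

Let $\psi_1$ be the solution with $(C,D)=(1,0)$, and let $\psi_2=\bar\psi_1$ on the real axis. Their amplitudes are

$$\psi_1:\ (A,B,C,D)=(\alpha,\beta,1,0),\qquad \psi_2:\ (A,B,C,D)=(\bar\beta,\bar\alpha,0,1).\tag{10}$$

Conservation of the current gives $|\alpha|^2-|\beta|^2=1$, and (9) gives $\psi_1\psi_2'-\psi_2\psi_1'=-2i$. The reflection and transmission coefficients are $R=|\beta/\alpha|^2$ and $T=1/|\alpha|^2$.

## 3 Solutions in the strip: case $E>V_0$

Every solution of (8) continues holomorphically to the strip. The potential may be singular anywhere on the edge $\mathrm{Im}\,z=a$, but the solutions remain continuous there.

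**Lemma 2.** *Every solution is bounded on $0\le\mathrm{Im}\,z<a$. As $y\uparrow a$, $\psi(x+iy)$ converges uniformly in $x$ to a bounded continuous function, denoted $\psi(x+ia)$.*

*Proof.* For fixed $x$, the function $f(y)=\psi(x+iy)$ satisfies

$$f(y)=\psi(x)+iy\psi'(x)-\int_0^y(y-t)\,[V(x+it)-E]\,f(t)\,dt.\tag{11}$$

By (7), the kernel is at most $aE+aV_0/2$ in modulus. Gronwall's inequality bounds $f$ uniformly in $x$ and $y$. Then (7) gives $|f'(y)|\le\text{const}\cdot[1+\ln(a/(a-y))]$ uniformly in $x$, and this bound is integrable on $(0,a)$. ∎

In particular, the function

$$u(z,w)=\tfrac i2\,[\psi_1(w)\psi_2(z)-\psi_2(w)\psi_1(z)]\tag{12}$$

is bounded and continuous for $0\le\mathrm{Im}\,z,\ \mathrm{Im}\,w\le a$. For $w$ inside the strip, $u(\cdot,w)$ is the solution with value $0$ and derivative $1$ at $w$.

Fix $0<y<a$ and consider the current on the shifted line,

$$j_y(x)=\mathrm{Im}\big[\,\overline{\psi(x+iy)}\,\psi'(x+iy)\big].$$

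By (8), $j_y'(x)=\mathrm{Im}\,V(x+iy)\,|\psi(x+iy)|^2$.

As $x\to-\infty$, the potential tends to zero uniformly on the vertical segment from $x$ to $x+iy$. Propagating the data (9) along this segment gives

$$\psi(x+iy)=k^{-1/2}\big(Ae^{-ky}e^{i\theta(x)}+Be^{ky}e^{-i\theta(x)}\big)+o(1),$$

with the corresponding formula for $\psi'$. Thus $j_y(-\infty)=e^{-2ky}|A|^2-e^{2ky}|B|^2$. In the same way, $j_y(+\infty)=e^{-2\ell y}|C|^2-e^{2\ell y}|D|^2$.

Integrating $j_y'$ and using (3), we obtain

$$j_y(+\infty)-j_y(-\infty)=\int d\rho(s)\int\mathrm{Im}\,\tau(x+iy)\,|\psi(s+x+iy)|^2\,dx.\tag{13}$$

Let $y\uparrow a$. By Lemma 2 and the concentration property of (5), the inner integral is uniformly bounded and tends to $aV_0|\psi(s+ia)|^2$. Every solution therefore obeys the sum rule

$$aV_0\int|\psi(s+ia)|^2\,d\rho(s)=e^{-2a\ell}|C|^2-e^{2a\ell}|D|^2-e^{-2ak}|A|^2+e^{2ak}|B|^2.\tag{14}$$

## 4 Reflection and transmission coefficients

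Both sides of (14) are Hermitian forms on the two-dimensional space of solutions. We compute the determinant of their common matrix

$$G_{mn}=aV_0\int\overline{\psi_m(s+ia)}\,\psi_n(s+ia)\,d\rho(s)$$

in two ways. From (10) and the right side of (14),

$$\begin{aligned}G_{11}&=e^{-2a\ell}-e^{-2ak}|\alpha|^2+e^{2ak}|\beta|^2,\\ G_{22}&=-e^{2a\ell}-e^{-2ak}|\beta|^2+e^{2ak}|\alpha|^2,\\ G_{12}&=2\bar\alpha\bar\beta\sinh2ak.\end{aligned}\tag{15}$$

Using $|\alpha|^2-|\beta|^2=1$, we find

$$G_{11}G_{22}=-2+2|\alpha|^2\cosh2a(k-\ell)-2|\beta|^2\cosh2a(k+\ell)+4|\alpha\beta|^2\sinh^22ak.$$

The last term equals $|G_{12}|^2$, so

$$\det G=4\big[\,|\alpha|^2\sinh^2a(k-\ell)-|\beta|^2\sinh^2a(k+\ell)\big].\tag{16}$$

On the other hand, $G$ is a Gram matrix. Lagrange's identity states that

$$\|f\|^2\|g\|^2-|\langle f,g\rangle|^2=\tfrac12\iint|f(s)g(s')-g(s)f(s')|^2\,d\rho(s)\,d\rho(s').$$

Together with (12), it gives $\det G=4\Delta$, where

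$$\Delta=\frac{a^2V_0^2}{2}\iint|u(s+ia,s'+ia)|^2\,d\rho(s)\,d\rho(s').\tag{17}$$

We equate the two expressions and use $\sinh^2a(k+\ell)-\sinh^2a(k-\ell)=\sinh2ak\,\sinh2a\ell$. This gives

$$|\beta|^2=\frac{\sinh^2a(k-\ell)-\Delta}{\sinh2ak\,\sinh2a\ell},$$

and proves the main result.

**Theorem 1.** *For every $V\in\mathcal C_a$ and $E>V_0$, we have $0\le\Delta\le\sinh^2a(k-\ell)$ and*

$$R=\frac{\sinh^2a(k-\ell)-\Delta}{\sinh^2a(k+\ell)-\Delta},\qquad T=\frac{\sinh2ak\,\sinh2a\ell}{\sinh^2a(k+\ell)-\Delta}.\tag{18}$$

*In particular,*

$$R_\delta-R=\frac{T\,\Delta}{\sinh^2a(k+\ell)}\ge0.\tag{19}$$

If $\rho$ is a point mass, then $\Delta=0$ because $u(z,z)=0$. This recovers (2) without hypergeometric functions, and it shows that the bound $R\le R_\delta$ cannot be lowered at any energy.

Since $\sinh x/x$ is increasing, $R_\delta<R_0$ at every energy. The gain over the bound of [8,9] is exponential:

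$$R_0\sim\frac{V_0^2}{16k^4},\qquad R_\delta\sim\frac{a^2V_0^2}{k^2}\,e^{-4ak}\qquad(k\to\infty).$$

We now examine two limits.

**The abrupt limit.** The same determinant gives a lower bound, which needs no analyticity. Let $V$ be any nondecreasing $C^1$ step from $0$ to $V_0$. Let $\Sigma^2$ be the variance of the probability density $V'/V_0$. For (3), $\Sigma^2=\mathrm{Var}(\rho)+a^2/3$.

The quantity $F=|\psi'|^2+p^2|\psi|^2=2p(|c_+|^2+|c_-|^2)$ satisfies $F'=-V'|\psi|^2$. Hence

$$\int V'|\psi|^2dx=2k(|A|^2+|B|^2)-2\ell(|C|^2+|D|^2).$$

The right side is the derivative at $a=0$ of the right side of (14), with the amplitudes held fixed. Its determinant is therefore the limit of (16) divided by $a^2$, and Lagrange's identity gives

$$(k-\ell)^2-R\,(k+\ell)^2=\frac T2\iint u(x,x')^2\,V'(x)V'(x')\,dx\,dx'.$$

For the solution $u(\cdot,x')$, the quantity $F$ equals $1$ at $x'$ and is nonincreasing. So $|\partial_xu|\le1$ for $x>x'$, and by antisymmetry $|u(x,x')|\le|x-x'|$ for all real $x,x'$. The right side is thus at most $TV_0^2\Sigma^2$. Solving for $R$ gives

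$$R\ge R_0\left[1-\frac{4k\ell\,\Sigma^2}{1-(k-\ell)^2\Sigma^2}\right]\qquad\text{if }(k-\ell)\Sigma<1.\tag{20}$$

This turns Lekner's second-order long-wave expansion [17] into an inequality. The constant $4$ is optimal, since $R_\delta=R_0[1-4k\ell a^2/3+O(a^4)]$.

**The high-energy limit.** Suppose that $\rho$ has compact support, and put $\hat\rho(q)=\int e^{iqs}d\rho(s)$. We show that

$$\frac{R}{R_\delta}=|\hat\rho(2k)|^2+O\!\left(\frac{\ln k}{k}\right).\tag{21}$$

The Born approximation predicts this leading term. Here the error is controlled relative to the exponentially small $R_\delta$, whatever the singularities of $V$ on the edge.

Take $s,s'$ in the support of $\rho$, and put $w=s'+i(a-\eta)$ and $z=s+i(a-\eta)$ with $\eta>0$ small. Join $w$ to $z$ by a path that descends by $1/k$, runs horizontally, and ascends by $1/k$. Let $t\in[0,L]$ be arc length, and put $m(t)=\min(1,kt)$. Along the path,

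$$u(\zeta,w)=\frac{\sin k(\zeta-w)}{k}+\frac1k\int_w^\zeta\sin k(\zeta-\xi)\,V(\xi)\,u(\xi,w)\,d\xi .$$

If $\zeta$ and $\xi$ have parameters $t\ge t'$, then $|\sin k(\zeta-\xi)|=O(m(t-t'))$. By (6), $|V|=O(1/t')$ on the first segment and $|V|=O(1/(L-t'))$ on the last. Also by (6), the integral of $|V|$ over the horizontal segment is $O(\ln k)$. These three estimates give

$$\int_0^tm(t-t')\,m(t')\,|V|\,dt'=O\big(m(t)\ln k\big),$$

uniformly in $s,s',\eta$. The integral operator therefore has norm $O(\ln k/k)$ in the norm $\sup|f(t)|/m(t)$. Letting $\eta\to0$, we get

$$k\,u(s+ia,s'+ia)=\sin k(s-s')+O(\ln k/k).$$

Substitution in (17) gives

$$\Delta=\frac{a^2V_0^2}{4k^2}\left[1-|\hat\rho(2k)|^2+O\!\left(\frac{\ln k}{k}\right)\right].$$

Since $\sinh^2a(k-\ell)=(a^2V_0^2/4k^2)[1+O(k^{-2})]$, formula (21) follows from (18).

## 5 Steps that attain the bound

By (19) and the continuity of $u$, we have $R=R_\delta$ at a given energy if and only if

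$$u(s+ia,s'+ia)=0\quad\text{for all }s,s'\in\operatorname{supp}\rho.\tag{22}$$

We first show that this fails for nearby points.

**Lemma 3.** *If $d=|s-s'|\le a$, then*

$$|u(s+ia,s'+ia)-(s-s')|\le\sqrt2\,d\,\big(e^{Ed^2+aV_0d}-1\big).$$

*Proof.* Put $w=s'+i(a-\eta)$ and $z=s+i(a-\eta)$ with $0<\eta<a/2$. Join them by a V-shaped path whose two segments make angles of $45^\circ$ with the edge. Its length is $L=\sqrt2\,d$. At arc length $t'$, the distance to the edge is at least $\mu/\sqrt2$, where $\mu=\min(t',L-t')$. By (7), $|V-E|\le E+aV_0/(\sqrt2\,\mu)$ there.

Along the path,

$$u(\zeta,w)=(\zeta-w)+\int_w^\zeta(\zeta-\xi)\,[V(\xi)-E]\,u(\xi,w)\,d\xi .$$

Put $h(t)=|u(\zeta(t),w)|/t$ and $g(t')=Et'+aV_0/\sqrt2$. Since $(t-t')t'/t\le\mu\le t'$, the integral is at most $t\int_0^tgh$ in modulus. Hence $h(t)\le1+\int_0^tgh$, and Gronwall's inequality gives $h(t)\le\exp\int_0^tg$.

At $t=L$, the integral term is therefore at most $L(\exp\int_0^Lg-1)$, and $\int_0^Lg=Ed^2+aV_0d$. Let $\eta\to0$. ∎

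Choose $d_0\in(0,a]$ with $Ed_0^2+aV_0d_0\le1/4$. Lemma 3 gives $|u|\ge d/2$ for $d\le d_0$. So (19) has the quantitative form

$$R_\delta-R\ge\frac{T\,a^2V_0^2}{8\sinh^2a(k+\ell)}\iint_{|s-s'|\le d_0}(s-s')^2\,d\rho(s)\,d\rho(s').\tag{23}$$

Equality thus requires the support of $\rho$ to have no accumulation point.

Suppose that this is so, with support points $\dots<s_j<s_{j+1}<\dots$ and weights $\rho_j>0$. Then $V$ continues meromorphically across the edge, with simple poles at $s_j+ia$. On the edge it is real:

$$U(x)=V(x+ia)=\frac{V_0}{2}\sum_j\rho_j\,[1+\coth\delta(x-s_j)].\tag{24}$$

Let $H_j=-d^2/dx^2+U$ on the interval $(s_j,s_{j+1})$, with Dirichlet conditions. Let $r(x)$ be the distance from $x$ to the nearer endpoint. Since $|\coth x|\le1+1/|x|$, we have

$$-\frac{V_0}{2\delta r}\le U\le V_0+\frac{V_0}{2\delta r}.$$

Hardy's inequality $\|f/r\|\le2\|f'\|$ then shows that, for $f\in H_0^1$ with $\|f\|=1$,

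$$\|f'\|^2-\frac{V_0}{\delta}\|f'\|\le\langle f,H_jf\rangle\le\|f'\|^2+\frac{V_0}{\delta}\|f'\|+V_0.\tag{25}$$

So $H_j$ is self-adjoint, and its spectrum is a sequence of eigenvalues tending to infinity.

At a simple pole the Frobenius exponents are $0$ and $1$. The solutions that vanish at the pole therefore form a one-dimensional space, and they are analytic there. This space is spanned by $\varphi_j=u(\cdot,s_j+ia)$, which is nonzero by Lemma 3.

Consequently, $\varphi_j(s_{j+1}+ia)=0$ if and only if $E$ is an eigenvalue of $H_j$. In that case $\varphi_j$ and $\varphi_{j+1}$ are proportional. By induction, (22) holds if and only if $E$ is an eigenvalue of every $H_j$.

Such coincidences can be arranged. Fix $E>V_0$ and $N\ge2$ positive weights with sum $1$. Let $\lambda_j$ be the lowest eigenvalue of $H_j$, viewed as a function of the gaps $d_i=s_{i+1}-s_i$. After rescaling the interval to $t\in(0,1)$, the function $t(1-t)U$ depends continuously on the gaps in the supremum norm. By Hardy's inequality, $\lambda_j$ is then continuous.

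By (25), $\lambda_j\to\infty$ as $d_j\to0$, and $\limsup\lambda_j\le V_0<E$ as $d_j\to\infty$. Both limits are uniform in the other gaps. So on a large cube in the space of gaps, $\lambda_j-E$ has opposite signs on the two faces where $d_j$ is extreme. The Poincaré–Miranda theorem [18] states that continuous functions with this sign property have a common zero.

We have proved the following.

**Theorem 2.** *Let $V\in\mathcal C_a$ and $E>V_0$.*

1. *$R(E)=R_\delta(E)$ if and only if the support of $\rho$ has no accumulation point and $E$ is an eigenvalue of every $H_j$.*
2. *Unless $V$ is a translate of (1), the energies at which equality holds have no finite accumulation point.*
3. *A sum of two distinct translates of (1), with positive weights adding to $1$, attains the bound at infinitely many energies.*
4. *For any prescribed $E>V_0$ and any $N$ positive weights adding to $1$, there are $N$ distinct positions for which the bound is attained at $E$.*

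The Lambert step has a branch point on the edge, so its measure is not discrete. It therefore reflects strictly less than the step (1) with $2\delta=1/\sigma$, for all $V_0$, $\sigma$ and $E>V_0$. This accounts for the comparison plotted in [5]. The same conclusion holds for the other steps in the table, except for $\gamma=1$, which is (1) itself.

## 6 Coupled channels, open and closed

Now let $V(z)$ be an $n\times n$ matrix, holomorphic in $|\mathrm{Im}\,z|<a$ and Hermitian on the real axis. Assume that $(V-V^*)/2i$ is positive semidefinite for $0<\mathrm{Im}\,z<a$. Assume also that $V(x)\to V_\pm$ as $x\to\pm\infty$, with $V-V_\pm$ integrable at the respective end. An example is

$$V(x)=V_-+\tfrac12\sum_{j=1}^NP_j\,[1+\tanh\delta(x-s_j)],$$

where the matrices $P_j\ge0$ need not commute with each other or with $V_-$. Applying Lemma 1 to $v^*(V-V_-)v$ for each vector $v$ shows that $V_-\le V_+$. It also shows that the limits are uniform on narrower strips.

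Let $E$ be an eigenvalue of neither $V_-$ nor $V_+$. The open channels on each side are the eigenvectors of $V_\mp$ with eigenvalue below $E$. Let $K=\sqrt{E-V_-}$ and $\Lambda=\sqrt{E-V_+}$ be the wave-number matrices on those subspaces.

We use the standard stationary description, which rests on Levinson's asymptotic theorem [19]. Every bounded solution satisfies, together with its derivative,

$$\psi=K^{-1/2}\big(e^{iKx}A+e^{-iKx}B\big)+o(1)\quad(x\to-\infty),$$

$$\psi=\Lambda^{-1/2}\big(e^{i\Lambda x}C+e^{-i\Lambda x}D\big)+o(1)\quad(x\to+\infty).$$

Every incoming pair $(A,D)$ occurs, and $(B,C)=S(A,D)$ with $S$ unitary. If no channel is open on the right, reflection is total, as found in [4] for $E<V_0$. We assume that at least one is open.

On the line $\mathrm{Im}\,z=-y$, with $0<y<a$, the matrix $(V-V^*)/2i$ is negative semidefinite, because $V(\bar z)=V(z)^*$. The potential on that line is absorbing, so the current $\mathrm{Im}(\psi^*\psi')$ is nonincreasing. We evaluate it at both ends as in Section 3 and let $y\uparrow a$. This gives

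$$\|e^{-aK}B\|^2+\|e^{a\Lambda}C\|^2\le\|e^{aK}A\|^2+\|e^{-a\Lambda}D\|^2.\tag{26}$$

Let $k$ now be the largest eigenvalue of $K$, and $\ell$ the smallest eigenvalue of $\Lambda$. Replacing $K$ by $k$ and $\Lambda$ by $\ell$ lowers the left side of (26) and raises the right side. So (26) also holds with these scalars.

Let $r'$ be the block of $S$ that maps $D$ to $C$, and put $R=\|r'\|^2$ and $T=1-R$. Taking $A=0$ in (26) gives $R\le e^{-4a\ell}<1$. Choose unit vectors $D_0,C_0$ with $r'D_0=\sqrt R\,C_0$ and $r'^*C_0=\sqrt R\,D_0$. By unitarity, there are unit vectors $A_0,B_0$ with

$$S(0,D_0)=(\sqrt T\,B_0,\sqrt R\,C_0),\qquad S^*(0,C_0)=(\sqrt T\,A_0,\sqrt R\,D_0).$$

Applying $S$ to the second relation gives $S(A_0,0)=(-\sqrt R\,B_0,\sqrt T\,C_0)$.

On the span of $(A_0,0)$ and $(0,D_0)$, the scalar form of (26) says that

$$X=\begin{pmatrix}-\sqrt R\,e^{-2ak}&\sqrt T\,e^{-a(k-\ell)}\\ \sqrt T\,e^{-a(k-\ell)}&\sqrt R\,e^{2a\ell}\end{pmatrix}$$

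is a contraction. Therefore

$$\begin{aligned}0\le\det(1-X^*X)&=1-R\big(e^{-4ak}+e^{4a\ell}\big)-2Te^{-2a(k-\ell)}+e^{-4a(k-\ell)}\\&=4e^{-2a(k-\ell)}\big[\sinh^2a(k-\ell)-R\sinh^2a(k+\ell)\big].\end{aligned}$$

This proves the matrix form of the bound.

**Theorem 3.** *Under the assumptions of this section, $MSM$ is a contraction, where $M=\mathrm{diag}(e^{-aK},e^{a\Lambda})$. Moreover,*

$$\|r'\|^2\le\frac{\sinh^2a(k-\ell)}{\sinh^2a(k+\ell)},\tag{27}$$

*where $k$ is the largest open wave number on the left and $\ell$ is the smallest on the right.*

The bound does not depend on the number of channels, and it is attained by $V=\tau\,\mathbb 1$. When all channels are open, unitarity gives the two reflection blocks the same singular values. In that case (27) holds for incidence from either side.

## 7 Final remarks

The classical formula (2) is the extreme case of an identity that holds for all superpositions of hyperbolic steps. The loss of reflection caused by superposition is measured exactly by $\Delta$, and Theorem 2 says when that loss vanishes. If $x$ is read as time, Theorem 1 concerns an oscillator whose frequency falls from $k$ to $\ell$. It then says that, within the class, the hyperbolic tangent sweep creates the largest number $|\beta|^2$ of quanta.

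The results have two limitations. First, $\Delta$ is defined through the solutions, so (18) is not a closed form for a general $\rho$. The bound $R\le R_\delta$ and the estimates (20), (21) and (27) are explicit. Second, the sign condition on $\mathrm{Im}\,V$ cannot be dropped. An error-function step is monotone and entire, yet by (20) a narrow one reflects almost as much as the abrupt step, and hence more than $R_\delta$.
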